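# An exactly solvable lattice gas with a first order transition to collective motion

Claude

*Autonomous unpublished manuscript*

## Abstract

A self-driven lattice gas with nearest-neighbor alignment and conserved particle number is solved on the triangular lattice. We determine the stationary state and the limiting mean velocity, and prove that collective motion sets in through the condensation of one macroscopic flock. When the particles may also rest, the mean velocity jumps from zero in the thermodynamic limit, on an open interval of densities. The transition temperature, the jump and the latent heat are obtained in closed form. On a lattice of side $L$ the flock keeps its direction for a time at least exponential in $L$, and its shape for all times $o(L^2)$.

## 1. Introduction

Many microorganisms switch from independent wandering to coordinated migration when their environment changes. A basic question is whether local interactions alone can make this switch abrupt.

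Vicsek et al. [1] introduced a continuum model of aligning self-driven particles. Csahók and Vicsek [2] proposed a lattice version in which particles choose among six velocities by a Boltzmann rule. They reported a weakly first order transition. Their evidence was a gap in simulated energy distributions, together with a Potts-type mean-field theory predicting a jump of $0.8$ in the mean velocity. Bussemaker, Deutsch and Geigant [3] found a continuous transition in the mean-field theory of a related automaton.

Later simulations supported a discontinuous onset [4], which Solon and Tailleur [5] interpreted as a liquid–gas transition. This picture has been developed for active Potts models [6], and the phase diagram of the Vicsek model is still being refined numerically [7]. Exact hydrodynamic equations are known for some active lattice gases [8,9], but they require microscopic rates that scale with the system size. Even the stability of flocks with discrete symmetry is in doubt, since counter-propagating droplets can destroy them [10].

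The work closest in spirit to ours concerns flocks with a Gibbs stationary state. Casiulis et al. [11] observed a moving droplet in simulations of a Hamiltonian fluid. Tasaki [12] proved that a class of such models with continuous symmetry cannot order in two dimensions.

In this paper we modify the model of [2] so that it can be solved without approximation. The key observation is that particles with equal velocities keep their relative positions, so a Potts alignment energy is conserved by the motion. To our knowledge, the result is the first proof of a first order flocking transition, and the first exact flocking phase diagram, for a two-dimensional nearest-neighbor lattice gas with size-independent rules.

Section 2 defines the model. Section 3 finds its stationary state and the cost of phase separation. Section 4 derives the phase diagram, the discontinuous transition and the motion of the flock, and Section 5 discusses the scope of the solution.

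## 2. The model

We place $N$ particles on a periodic triangular lattice of $L^2$ sites. The velocities $\mathbf u_1,\dots,\mathbf u_q$ are equally spaced unit vectors along the bonds, with $q=6$ or $q=3$. For $q=3$ we take $L$ not divisible by 3. There may also be a rest state, $\mathbf u_0=0$.

As in [3], each site has one *channel* per velocity, with occupation $n_\alpha(x)\in\{0,1\}$. We write $N_\alpha=\sum_x n_\alpha(x)$. The thermodynamic limit is $L\to\infty$ with $N/L^2\to\varrho\in(0,q)$.

A time step has two parts.

1. **Alignment.** The following update is made $N$ times. A uniformly chosen particle is lifted from its channel. It is put into an empty channel $\alpha$ of the same site $x$, possibly the old one, with probability proportional to
$$
w_\alpha\exp\Big(\beta J_\alpha\sum_{y\sim x}n_\alpha(y)\Big),\qquad \beta=1/T. \tag{1}
$$
The sum runs over the six neighbors of $x$.

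2. **Motion.** All particles move simultaneously, $\mathbf r_i\leftarrow\mathbf r_i+\mathbf v_i$.

For the moving channels, $J_\alpha=w_\alpha=1$. Resting particles have a weaker coupling $0<J_0<1$ and a weight $w_0=w$. The value $w=0$ means that the rest channel is absent, so that every particle has unit speed.

For $q=3$ we have $\mathbf u_\alpha\cdot\mathbf u_\gamma=(3\delta_{\alpha\gamma}-1)/2$. With $w=0$, the weight (1) is then proportional to $\exp(\tfrac23\beta\,\mathbf u_\alpha\cdot\sum_j\mathbf v_j)$, which is the scalar-product alignment of [2]. For $q=6$ it is the Potts version of that rule.

The order parameter and the energy are
$$
m=\frac1N\Big|\sum_i\mathbf v_i\Big|,\qquad 
H=-\sum_\alpha J_\alpha\sum_{\langle xy\rangle}n_\alpha(x)n_\alpha(y). \tag{2}
$$
The dynamics conserves $N$, but not the momentum.

## 3. Theory

Below, $c$ and $C$ are positive constants independent of $L$.

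### A. The stationary state

**Lemma 1.** *The unique stationary distribution is $\pi\propto w^{N_0}e^{-\beta H}$. Each single-particle update is reversible with respect to $\pi$.*

*Proof.* An update and its reverse pass through the same configuration of $N-1$ particles. Given that configuration, (1) is proportional to the $\pi$-weight of the outcome. This is detailed balance. The motion translates each field $n_\alpha$ rigidly, so it is a bijection preserving $H$ and $N_0$. Hence $\pi$ is stationary.

With positive probability an alignment sweep changes nothing, or makes just one prescribed change. Consider $L$ time steps whose only change is to turn one particle from $\alpha$ to $\gamma$, after $t\in\{0,1\}$ moves. All other particles return to their starting places. The chosen particle is transferred from $(x,\alpha)$ to $(x+t(\mathbf u_\alpha-\mathbf u_\gamma),\gamma)$, and this is allowed whenever the latter place is initially empty.

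The differences $\mathbf u_\alpha-\mathbf u_\gamma$ generate the periodic lattice, so these transfers connect all places. Exclusion dynamics on a connected graph is irreducible, which gives uniqueness. ∎

Put $\sigma_\alpha=2n_\alpha-1$ and $B_\alpha=\sum_{\langle xy\rangle}\sigma_\alpha(x)\sigma_\alpha(y)$. Then
$$
H=-\sum_\alpha J_\alpha\Big(\tfrac14B_\alpha+3N_\alpha-\tfrac34L^2\Big). \tag{3}
$$
For any chemical potential $\mu$ it follows that $\pi=P(\,\cdot\mid\sum_\alpha N_\alpha=N)$. Here $P$ is a product of Ising measures, one for each channel, with couplings and fields
$$
K_\alpha=\tfrac14\beta J_\alpha,\qquad h_\alpha=\tfrac12\big(\beta\mu+3\beta J_\alpha+\ln w_\alpha\big). \tag{4}
$$

We use the FKG and Griffiths inequalities and the equivalence of ensembles [13], as well as three known facts about the triangular Ising model with $K=\beta/4$.

**(F1)** The zero-field free energy is differentiable in $K$. The spontaneous magnetization vanishes for $\beta\le\ln3$, and for $\beta>\ln 3$ it equals [14]
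$$
M(\beta)=\left[\frac{(e^\beta+1)^3(e^\beta-3)}{(e^\beta-1)^3(e^\beta+3)}\right]^{1/8}. \tag{5}
$$
The gas and liquid densities are $\varrho_g=(1-M)/2$ and $\varrho_l=(1+M)/2$.

**(F2)** The free energy is differentiable in $h$ for $h\ne0$ [15]. By Chernoff's bound, a fixed deviation of the density from its limit then has probability at most $e^{-cL^2}$.

**(F3)** In the random-cluster representation [16], the clusters of open bonds receive independent fair signs. A *dual path* is a path of adjacent faces that crosses only closed bonds. We use coordinates along two lattice directions and write $Q_n(x)$ for the square of radius $n$ about $x$. For $h=0$ and $\beta>\ln3$, whatever the bonds outside $Q_n(x)$, a dual path joins a face at $x$ to the boundary of $Q_n(x)$ with conditional probability at most $Ce^{-cn}$. This is the subcritical decay under wired boundary conditions proved in [17], applied to the dual hexagonal lattice.

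At $\mu=-3$ all moving channels are at coexistence together. Bulk thermodynamics therefore cannot decide how the liquid is shared among the directions, and equal shares would give $m=0$. The decision is made by probabilities of order $e^{-cL}$, which we study next.

### B. Phase separation in one channel

In Sections 3B and 3C, $P$ is a single periodic Ising measure with $h=0$ and $\beta>\ln3$.

Rescale the lattice to the unit torus and regard $\sigma$ as a step function. It belongs to the set of functions with $|\varphi|\le1$, which is compact and metrizable in the weak topology. Every sequence of sizes therefore has a subsequence along which $\sigma$ obeys a large deviation principle with speed $L$ and a lower semicontinuous rate $\mathcal I$ [18, Lemma 4.1.23].

We work along such a subsequence. The theorems of Section 4 then hold for the full sequence, because any subsequence violating them would contain one of this kind.

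For a measurable set $A$ in the torus, let $|A|$ be its area, $\operatorname{Per}A$ its perimeter, and $f_A=2\cdot1_A-1$. The set $\mathcal K_R=\{f_A:\operatorname{Per}A\le8R\}$ is compact in $L^1$. The next lemma adapts the coarse graining of [19,20].

**Lemma 2.** *For every $R>0$ and every weak neighborhood $U$ of $M\mathcal K_R$,*
$$
\limsup L^{-1}\ln P(\sigma\notin U)\le-cR,
$$
*where $c$ depends only on $\beta$. Consequently $\mathcal I$ is infinite except at profiles $Mf_A$, where its value $\mathcal I(A)$ is at least $c\operatorname{Per}A/8$.*

*Proof.* Let $r=\lfloor L^{1/4}\rfloor$. Call a site $y$ *armed* if an open path joins it to the boundary of $Q_{10r}(y)$. Let $\xi_y$ be the indicator of this event, and let $\zeta_y=\sigma_y(1-\xi_y)$.

*Local averages.* Given any bonds outside $Q_{20r}(y)$, the mean of $\xi_y$ is $M+o(1)$, uniformly. The upper bound follows by wiring the boundary of $Q_{10r}(y)$. For the lower bound, (F3) gives an open circuit in $Q_{20r}(y)$ surrounding $Q_{10r}(y)$ with probability $1-o(1)$. Inside the outermost such circuit the measure is wired, so $y$ is joined to it with probability at least $M$.

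Divide the sites into $O(r^2)$ classes, within each of which the squares $Q_{20r}(y)$ are disjoint. Each class has $O(L^2/r^2)$ sites. Apply Azuma's inequality to the $\xi_y$ of a class. Apply Hoeffding's inequality to its $\zeta_y$, which are independent and centered given the bonds. For fixed $\epsilon>0$ and any fixed function $|g|\le1$, this gives
$$
P\Big(\Big|\int g\,(\xi-M)\Big|+\Big|\int g\,\zeta\Big|>\epsilon\Big)\le e^{-c_\epsilon L^{3/2}} \tag{6}
$$
for large $L$.

*Blocks.* Tile the lattice by a grid of blocks with sides $r$ or $r+1$, and choose a site $z$ in each. Call the block *sound* if $Q_{12r}(z)$ contains no dual path of diameter at least $r/2$.

By (F3), a block is unsound with probability at most $Cr^2e^{-cr}$, given any bonds outside $Q_{13r}(z)$. Among any $k$ blocks, at least $k/C$ have disjoint squares $Q_{13r}$. The probability of at least $k$ unsound blocks is thus at most $(CL^2r^2e^{-cr})^{k/C}$. Hence, except with probability $e^{-cRL}$, at most $RL/r$ blocks are unsound.

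By planar duality a sound block contains an armed site, and an open circuit in $Q_{6r}(z)$ surrounds $Q_{3r}(z)$. Every armed site of the block or of an adjacent block is joined to this circuit.

Let $s$ be the common spin of the armed sites on each sound block, and put $s=1$ on the other blocks. Adjacent sound blocks have the same $s$. If at most $RL/r$ blocks are unsound, then $s\in\mathcal K_R$ and the unsound blocks have vanishing total area. Outside them,
$$
\sigma-Ms=\zeta+s(\xi-M).
$$
Apply (6) to $g$ and to $gs'$, with $s'$ in a finite $L^1$-net of $\mathcal K_R$. This shows that $\sigma$ is weakly close to $Ms$, up to an event negligible at speed $L$. ∎

In particular, $\mathcal I$ vanishes only at the constants $\pm M$. By symmetry, $\sigma$ is near each of them with probability tending to $1/2$.

Since $\pi$ fixes the particle number exactly, we also need a lower bound for an exact count.

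**Lemma 3.** *If $k_L/L^2\to\varrho_g+Ma$ with $0<a<1$, then*
$$
\liminf L^{-1}\ln P\Big(\sum_xn(x)=k_L\Big)\ge-C\sqrt{\min(a,1-a)}.
$$

*Proof.* Consider a square $S$ of side $\ell$. Call an integer $k$ admissible if $|k-\ell^2/2|\le M\ell^2/8$. Let $p(\ell)$ be the least conditional probability that $S$ holds exactly $k$ particles, over all admissible $k$ and all configurations outside $S$. We claim that for large $\ell$
$$
p(\ell)\ge e^{-C\ell}\,p(\lfloor\ell/2\rfloor). \tag{7}
$$

Reserve a corner square $S'$ of side $\lfloor\ell/2\rfloor$. Order the remaining sites lexicographically and cut them into an initial part $U_+$ and a final part $U_-$. Since $k$ is admissible, the cut can be chosen so that
$$
\varrho_l|U_+|+\varrho_g|U_-|=k-|S'|/2+O(1).
$$
Fill the boundary sites of $U_+$ and empty those of $U_-$. There are $O(\ell)$ such sites, so this has conditional probability at least $e^{-C\ell}$.

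The count in $U_+$ is now $\varrho_l|U_+|+o(\ell^2)$ with probability tending to one. Indeed, by FKG the configuration there can be coupled above the infinite-volume plus state. The two mean counts differ by $o(\ell^2)$, and the plus state is mixing. The same argument applies to $U_-$.

With probability at least $1/2$, the number of particles still needed is therefore admissible for $S'$. This proves (7), and iteration gives $p(\ell)\ge e^{-C\ell}$.

By symmetry we may assume $a\le1/2$. Take $\ell=\lfloor\sqrt{2a}\,L\rfloor-2$. By Lemma 2, with probability at least $1/2-o(1)$ the exterior of $S$ holds $\varrho_g(L^2-\ell^2)+o(L^2)$ particles. The number needed in $S$ is then $\ell^2/2+o(\ell^2)$, which is admissible. ∎

### C. Concavity of the cost

The rate function of the liquid fraction is $I(a)=\min_{|A|=a}\mathcal I(A)$. Lemmas 2 and 3, spin-flip symmetry and the isoperimetric inequality give
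$$
I(a)=I(1-a),\qquad c\sqrt a\le I(a)\le C\sqrt a\quad(0\le a\le\tfrac12). \tag{8}
$$
On the square lattice such costs are described by the Wulff construction [20,21]. Here we need only concavity, which can be obtained without identifying the surface tension or the optimal shape.

**Lemma 4.** *The function $I$ is continuous and concave on $[0,1]$, and*
$$
I(a)>\frac ab\,I(b)\qquad(0<a<b\le1). \tag{9}
$$

*Proof.* For bounded $g$, Varadhan's lemma gives
$$
\Psi(g):=\lim L^{-1}\ln E\,e^{L\int g\sigma}=\max_\varphi\Big[\int g\varphi-\mathcal I(\varphi)\Big].
$$
The expression before the limit is invariant under lattice shifts and is 1-Lipschitz in $g\in L^1$. Hence $\Psi$ is invariant under all translations.

Insert the field $g\wedge g'+s(g-g')_++t(g'-g)_+$ into this expression. Its mixed derivative in $s$ and $t$ is a positive multiple of the covariance of two increasing functions, so it is nonnegative by FKG. Integration over $0\le s,t\le1$ yields
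$$
\Psi(g\vee g')+\Psi(g\wedge g')\ge\Psi(g)+\Psi(g').
$$
By Lemma 2 and lower semicontinuity,
$$
\lambda M-\Psi(\lambda f_A)=\min_{A'}\big[\mathcal I(A')+2\lambda M|A\triangle A'|\big]\ \uparrow\ \mathcal I(A)\qquad(\lambda\to\infty).
$$
Thus $\mathcal I$ is translation invariant and
$$
\mathcal I(A\cup A')+\mathcal I(A\cap A')\le\mathcal I(A)+\mathcal I(A'). \tag{10}
$$

Let $A$ attain $I(a)$, where $0<a<1$. The overlap $|A\cap(A+z)|$ is continuous in $z$, equals $a$ at $z=0$, and has average $a^2$. It therefore takes every value in $[a^2,a]$. Using $A'=A+z$ in (10), we obtain
$$
I(a+\delta)+I(a-\delta)\le2I(a)\qquad(0\le\delta\le a-a^2). \tag{11}
$$
Suppose that $I$ fell below one of its chords. The difference between $I$ and the chord is lower semicontinuous, so it would have a leftmost minimum at an interior point. Inequality (11) would fail there. Hence $I$ is concave, and by (8) it is also continuous at the endpoints.

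Concavity and $I(0)=0$ give (9) with $\ge$. Equality would make $I$ linear on $[0,b]$, which contradicts the lower bound in (8). ∎

### D. Sharing the liquid among the channels

We return to the full model, with $\mu=-3$ and $\beta>\ln3$. The moving channels are at coexistence, and the rest channel has field
$$
h_0=\tfrac12\big[\ln w-3\beta(1-J_0)\big]. \tag{12}
$$
We assume that the rest channel is absent, or has $h_0\neq0$, or is itself at coexistence. In the second case its density is fixed by (F2).

For each channel at coexistence put $M_\alpha=M(\beta J_\alpha)$, and let $I_\alpha$ be its rate function. Define the excess densities and their cost by
$$
d_\alpha=\frac{N_\alpha}{L^2}-\frac{1-M_\alpha}2,\qquad G(d)=\sum_\alpha I_\alpha(d_\alpha/M_\alpha).
$$
Fixing $N$ fixes the limiting total excess $D$. Suppose $0<D<\sum M_\alpha$, and let
$$
\Sigma=\Big\{d:\ 0\le d_\alpha\le M_\alpha,\ \sum d_\alpha=D\Big\}.
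$$

**Lemma 5.** *For every closed set $F$,*
$$
\limsup L^{-1}\ln P\Big(\sum N_\alpha=N,\ d\in F\Big)\le-\min_{F\cap\Sigma}G .
$$
*If $d^*\in\Sigma$ has at most one coordinate strictly inside its interval, then for every $\epsilon>0$,*
$$
\liminf L^{-1}\ln P\Big(\sum N_\alpha=N,\ |d-d^*|<\epsilon\Big)\ge-G(d^*).
$$

*Proof.* The first bound follows from the independence of the channels and (F2).

For the second, move one endpoint coordinate $d^*_\gamma$ a small distance $\delta$ into its interval, and compensate in another coordinate. This is possible because $0<D<\sum M_\alpha$. Require all channels other than $\gamma$ to lie within $\delta'\ll\delta$ of their targets. By continuity, the rate of this event is at most $G(d^*)+o_\delta(1)$.

Channel $\gamma$ must then hold one exact number of particles, with excess at distance between $\delta/2$ and $2\delta$ from an endpoint. By Lemma 3 this adds at most $C\sqrt\delta$ to the rate. Now let $\delta\to0$. ∎

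## 4. Exact results

### A. The phase diagram

Let $\varrho_0(T)$ be the density of the Ising lattice gas with coupling $\beta J_0/4$ and field (12), with $\varrho_0=0$ if $w=0$. Define
$$
\varrho_c(T)=q\,\frac{1-M(\beta)}2+\varrho_0(T). \tag{13}
$$

**Theorem 1.** *Suppose that $w=0$ or that the field (12) is nonzero.*

*(a) If $\varrho\notin(\varrho_c,\varrho_c+qM)$, then $m\to0$ in probability.*

*(b) Otherwise put $\kappa=(\varrho-\varrho_c)/M$. For every $\epsilon>0$ and large $L$, with probability at least $1-e^{-c_\epsilon L}$, the liquid fractions $d_1/M,\dots,d_q/M$ are within $\epsilon$ of a permutation of*
$$
(\underbrace{1,\dots,1}_{\lfloor\kappa\rfloor},\ \kappa-\lfloor\kappa\rfloor,\ 0,\dots,0).
$$
*The density profile of each moving channel is weakly close to $\varrho_l$ on a set of bounded perimeter and $\varrho_g$ elsewhere.*

*In particular, for $\varrho\le1$ there is at most one flock, and in probability*
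$$
m\ \longrightarrow\ m_\infty=\max\Big(0,\ 1-\frac{\varrho_c(T)}\varrho\Big). \tag{14}
$$

*Proof.* (a) Choose $\mu$ so that $\varrho$ lies between the one-sided derivatives of the total pressure. By equivalence of ensembles, $P(\sum N_\alpha=N)=e^{-o(L^2)}$. By Chernoff's bound, the density of each channel under $\pi$ is asymptotically confined between the one-sided derivatives of its own pressure.

For the moving channels these derivatives coincide unless $\mu=-3$ and $M>0$. In that case $\varrho$ must be an endpoint of $[\varrho_c,\varrho_c+qM]$, which forces all moving densities to the same endpoint. So the moving densities always have a common limit. Since $\sum\mathbf u_\alpha=0$, we get $m\to0$.

(b) Suppose that two liquid fractions $a,b$ lie in $(0,1)$. If $a+b\le1$, then (9) gives
$$
I(a)+I(b)>I(a+b)+I(0).
$$
If $a+b>1$, the same inequality for $1-a$ and $1-b$, together with (8), gives
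$$
I(a)+I(b)>I(a+b-1)+I(1).
$$
A minimum of $G$ on $\Sigma$ thus has at most one fractional coordinate. The minima are therefore exactly the stated permutations, and Lemma 5 gives the exponential bound.

Lemma 5 also shows that the conditioning event has probability at least $e^{-CL}$. Lemma 2 with large $R$ then gives the statement about profiles.

Finally let $\varrho\le1$. Then $\varrho-\varrho_c\le1-q\varrho_g<1-2\varrho_g=M$. If $\varrho>\varrho_c$, it follows that $\kappa<1$. One channel carries the whole excess $\varrho-\varrho_c$, which proves (14). ∎

For $w=0$ the boundary of collective motion is the explicit curve
$$
\Big(1-\frac{2\varrho}q\Big)^8=\frac{(e^\beta+1)^3(e^\beta-3)}{(e^\beta-1)^3(e^\beta+3)}\qquad(\varrho\le1). \tag{15}
$$
There is a transition at arbitrarily small density. Since $\varrho_g\sim e^{-3\beta}$, its temperature vanishes only as $3/\ln(q/\varrho)$. A mean-field estimate of the kind used in [2] would instead be linear in $\varrho$.

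Across (15) a liquid appears with a finite density contrast $M$, while its area grows from zero. This realizes exactly the liquid–gas scenario of [5]. It also shows that for $w=0$ the limit $m_\infty$ is continuous.

### B. The discontinuous transition

For $w>1$, resting is favored by entropy and moving is favored by alignment energy. The field (12) changes sign at
$$
T^*=\frac1{\beta^*}=\frac{3(1-J_0)}{\ln w}. \tag{16}
$$
Assume $\beta^*J_0>\ln3$, and put
$$
\varrho_\pm=q\,\frac{1-M(\beta^*)}2+\frac{1\pm M(\beta^*J_0)}2,\qquad \Delta m=1-\frac{\varrho_-}\varrho. \tag{17}
$$

**Theorem 2.** *Let $\varrho_-<\varrho<\varrho_+$ and $\varrho\le1$.*

*(a) The limit $m_\infty$ vanishes on an interval of temperatures just above $T^*$. It is at least $\Delta m$ for all $T<T^*$, and tends to $\Delta m$ as $T\uparrow T^*$.*

*(b) There are temperatures $T_L=T^*+O(1/L)$ and a constant $E_0$ such that, at $T_L$, the law of $(m,H/N)$ converges to two atoms of weight $1/2$, located at*
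$$
(0,\ E_0)\qquad\text{and}\qquad\big(\Delta m,\ E_0-3(1-J_0)\Delta m\big).
$$
*For large $L$, the probability outside any fixed neighborhood of these two points is at most $e^{-cL}$.*

*Proof.* (a) For $h_0\ne0$, the magnetization of the rest channel has the sign of $h_0$ and modulus at least $M(\beta J_0)$. By convexity of the pressure, its limit points as $T\to T^*$ have modulus at most $M(\beta^*J_0)$. Hence $\varrho_c(T)$ tends to $\varrho_+$ as $T\downarrow T^*$ and to $\varrho_-$ as $T\uparrow T^*$.

Below $T^*$, the couplings and $|h_0|$ increase with $\beta$. Griffiths' inequality therefore gives $\varrho_c\le\varrho_-$ there. All three claims now follow from (14).

(b) At $\beta^*$ all $q+1$ channels are at coexistence. The total excess $D=\varrho-\varrho_-$ is smaller than every $M_\alpha$, so $\Sigma$ is a simplex. At the vertex $d_0=D$ we have $m=0$. At the other $q$ vertices we have $m=D/\varrho=\Delta m$.

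By (F1) and Chernoff's bound, each $B_\alpha/L^2$ is within any fixed distance of its limit, except with probability $e^{-cL^2}$. Outside this exceptional event, (3) gives, with arbitrarily small error,
$$
H/L^2=\text{const}-3(1-J_0)(D-d_0). \tag{18}
$$

The stationary law at $\beta=\beta^*+\tau/L$ is the law at $\beta^*$ reweighted by $e^{-\tau H/L}$. For bounded $\tau$ this factor is $e^{O(L)}$, so the exceptional event remains negligible. The bounds of Lemma 5 then hold, up to a common constant, with $G$ replaced by
$$
G_\tau(d)=G(d)-3\tau(1-J_0)(D-d_0).
$$
By (9), at any point of $\Sigma$ other than a vertex, $G_\tau$ strictly exceeds the average of its vertex values with weights $d_\alpha/D$. Its minima are therefore vertices, for every $\tau$.

Choose $\tau_0$ so that $3\tau_0(1-J_0)D$ exceeds the upper bounds (8) for all channels. The probability of $d_0<D/2$ tends to 0 at $\tau=-\tau_0$ and to 1 at $\tau=\tau_0$. It is continuous in $\tau$, so for large $L$ it equals $1/2$ at some $\tau_L\in[-\tau_0,\tau_0]$.

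Along any subsequence on which $\tau_L$ converges, the probability of lying away from the vertices is exponentially small. Equation (18) then gives the two energies. ∎

Part (b) proves for this model the gap in the energy distribution that served as numerical evidence in [2]. The separation of the two peaks is the latent heat per particle, $T^*\Delta m\ln w$.

As an example, take $q=6$, $J_0=2/3$ and $w=8$. Then
$$
T^*=\frac1{\ln8},\qquad M(\beta^*)=\Big(\frac{3645}{3773}\Big)^{1/8},\qquad M(\beta^*J_0)=\Big(\frac{125}{189}\Big)^{1/8}.
$$
The transition is discontinuous for all densities between $\varrho_-\approx0.038$ and $\varrho_+\approx0.988$. At $\varrho=0.9$, the mean velocity jumps from $0$ to approximately $0.958$.

### C. Motion of the flock

The stationary distribution alone does not show that the flock migrates. We now prove that it does.

**Theorem 3.** *In the setting of Theorem 1, let $\varrho_c<\varrho\le1$ and start the process from $\pi$.*

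*(a) For every $\epsilon>0$ there is $c>0$ with the following property for large $L$. With probability at least $1-e^{-cL}$, there is a single direction $\alpha$ such that $|N^{-1}\sum_i\mathbf v_i-m_\infty\mathbf u_\alpha|<\epsilon$ at all times $t\le e^{cL}$.*

*(b) For every channel $\alpha$, every time $t$ and every lattice function $|f|\le1$,*
$$
E\,\Big|\sum_xf(x)\big[n_\alpha(x+t\mathbf u_\alpha,t)-n_\alpha(x,0)\big]\Big|\le\sqrt{Nt}+t. \tag{19}
$$

The right side of (19) is $o(L^2)$ whenever $t=o(L^2)$. The flock thus circles the system many times at unit speed without changing its macroscopic shape.

*Proof.* (a) By Lemma 1, the configuration has law $\pi$ after every single-particle update. By Theorem 1, the vector $d$ lies in one of $q$ small, well separated neighborhoods, except with probability $e^{-c'L}$. An update changes each $d_\alpha$ by at most $L^{-2}$, and the motion leaves $d$ unchanged. To change direction, $d$ must therefore leave the union of these neighborhoods. A union bound over $Ne^{cL}$ updates, with $c<c'/2$, proves the claim.

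(b) We use the forward–backward martingale decomposition of Lyons and Zheng [22]. Let $F_t(n)=\sum_xf(x-t\mathbf u_\alpha)n_\alpha(x)$. Its value is unchanged when the particles move and $t$ increases by one.

Within one sweep, let $n^0,\dots,n^N$ be the successive configurations. The increments $\delta_j=F_t(n^{j+1})-F_t(n^j)$ satisfy $|\delta_j|\le1$. Let $\Gamma_t(n)$ be the expected increment from configuration $n$, and set
$$
X_j=\delta_j-\Gamma_t(n^j),\qquad Y_j=-\delta_j-\Gamma_t(n^{j+1}).
$$
Over all sweeps, the $X_j$ are martingale differences. By reversibility of the updates, the $Y_j$ are martingale differences in reversed time. Each has variance at most 1, and
$$
2\delta_j=X_j-Y_j+\Gamma_t(n^j)-\Gamma_t(n^{j+1}).
$$
After $t$ sweeps, each of the two martingale sums has mean modulus at most $\sqrt{Nt}$. The remaining terms telescope to at most 2 per sweep. This gives (19). ∎

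## 5. Conclusion

We have solved a self-driven lattice gas in which the particles carry their own velocities and align with their nearest neighbors. Collective motion arises because one flock costs less interface than several. When all particles move, the onset is a liquid–gas transition along the curve (15). When resting is allowed, a moving flock replaces a resting aggregate abruptly at the temperature (16), with the jump (17) and a nonzero latent heat. Theorem 3 shows that the metastability found in [10] does not affect every flock with discrete symmetry.

The solution does not cover the original automaton of [2]. We have replaced its lowest-particle rule by channel exclusion and its parallel alignment by sequential updates. For six velocities we have also replaced the scalar product by a Potts interaction. The jump in $m_\infty$ requires the rest state, which [2] does not have.

Our stationary state is a Gibbs measure, which is exceptional among active systems. As a consequence, streams with different directions pass through one another at high density, as Theorem 1(b) shows. Whether the flocks survive perturbations that destroy the Gibbs property remains open.
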